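\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\title[Choquard--Trudinger--Moser extremals in all dimensions]{Exact concentration levels and extremal functions for Choquard-type Trudinger--Moser inequalities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
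\subjclass[2020]{46E35, 35J92, 35B33, 31C45}
\keywords{Trudinger--Moser inequality, Choquard functional, extremal function, conformal capacity, harmonic radius}

\begin{document}
\begin{abstract}
For $N\ge2$, $0<\alpha<N$ and an arbitrary bounded open set $\Omega\subset\R^N$, we maximize
\[
 \int_\Omega\!\int_\Omega
 \frac{e^{a|u(x)|^{N/(N-1)}}e^{b|u(y)|^{N/(N-1)}}}{|x-y|^\alpha}\dd x\dd y
\]
over a ball of $W_0^{1,N}(\Omega)$. We find all pairs $(a,b)$ for which the supremum is finite, prove that it is attained for every such pair, and determine the concentration level at each point of $\overline\Omega$. The case $N=2$, $a=b$, $\Omega$ smooth is a recent theorem of Gao, whose proof rests on the equality case of the Hardy--Littlewood--Sobolev inequality. We show that the resulting concentration bound is not sharp if $N\ge3$ or $a\ne b$. The true level is the value of a one-dimensional variational problem. We exceed it by transplanting an optimal profile along a generalized Green function, whose pole may be an irregular boundary point.
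\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $N\ge2$, a number $\alpha\in(0,N)$, and a nonempty bounded open set $\Omega\subset\R^N$. Nothing is assumed about $\partial\Omega$. Put $p:=N/(N-1)$, $\omega:=|\Sp|$, and
\[
 D(u):=\frac1\omega\int_{\R^N}|\nabla u|^N\dd x,\qquad
 \mathcal S(\Omega):=\{u\in W_0^{1,N}(\Omega):D(u)\le1\}.
\]
For $a,b>0$ we study
\begin{equation}\label{eq:F}
 \F(u):=\int_\Omega\!\int_\Omega
 \frac{e^{a|u(x)|^p}e^{b|u(y)|^p}}{|x-y|^\alpha}\dd x\dd y,
 \qquad \Lambda:=\sup_{\mathcal S(\Omega)}\F.
\end{equation}
In this normalization Moser's critical exponent is $N$. The substitution $u=\omega^{1/N}v$ gives the usual constraint $\norm{\nabla v}_N\le1$ and multiplies $a$ and $b$ by $\omega^{1/(N-1)}$.

The local model for \eqref{eq:F} is the inequality of Trudinger and Moser \cite{Trudinger,Moser}. Its extremals were found by Carleson and Chang \cite{CC} on balls and by Flucher \cite{Flucher} on planar domains. Smooth domains in higher dimensions were treated by Lin \cite{Lin}, by Li \cite{Li}, and by Csat\'o, Nguyen and Roy \cite{CNR}, who also allow the singular weight of Adimurthi and Sandeep \cite{AS}. Chen, Lu and Wang \cite{CLW} computed the concentration level of the local Moser--Onofri functional. Li and Sun \cite{LS} recently recovered the theorem of Carleson and Chang from a dual one-dimensional problem.

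Riesz interactions of exponential densities occur in Choquard equations; see \cite{ACTY} for the plane and \cite{AGMS} for the $N$-Laplacian. For the logarithmic kernel, maximization problems on balls or on the whole space were studied by Cingolani and Weth \cite{CW}, Cannone and Cingolani \cite{CaCi}, and Cannone and Yu \cite{CY}.

The closest work, and our starting point, is that of Gao \cite{Gao}. For $N=2$, $a=b$ and smooth connected $\Omega$, Gao proved that $\Lambda$ is finite exactly when $2a\le4-\alpha$, computed the concentration levels, and proved attainment. We know of no other attainment theorem for \eqref{eq:F} at critical exponents. Gao's upper bound combines the sharp Hardy--Littlewood--Sobolev (HLS) inequality with Flucher's local formula. It is sharp because a power of the planar Liouville bubble is an HLS optimizer. This coincidence fails when $N\ge3$ or $a\ne b$ (Proposition~\ref{prop:constants}). Our first theorem removes the restrictions on the dimension, on the exponents and on the domain.

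\begin{Thm}[Sharp range and attainment]\label{thm:main}
Let $N\ge2$, $0<\alpha<N$, $a,b>0$, and let $\Omega\subset\R^N$ be any nonempty bounded open set. Then $\Lambda<\infty$ if and only if
\begin{equation}\label{eq:range}
 \max\{a,b\}\le N\qquad\text{and}\qquad a+b\le2N-\alpha.
\end{equation}
If \eqref{eq:range} holds, every maximizing sequence has a subsequence converging strongly in $W_0^{1,N}(\Omega)$, and $\Lambda$ is attained by a nonnegative function. Each nonnegative maximizer $u$ has $D(u)=1$ and is a weak solution of
\begin{equation}\label{eq:EL}
 -\Delta_Nu=\lambda^{-1}\Theta\,u^{1/(N-1)},\qquad
 \Theta(x):=\int_\Omega
 \frac{a\,e^{au(x)^p+bu(y)^p}+b\,e^{bu(x)^p+au(y)^p}}{|x-y|^\alpha}\dd y,
\end{equation}
where $\lambda:=\omega^{-1}\int_\Omega\Theta u^p\dd x\in(0,\infty)$. It belongs to $L^\infty(\Omega)\cap C^1(\Omega)$, and it is positive if $\Omega$ is connected. If $\partial\Omega$ is smooth, then $u\in C^{1,\mu}(\overline\Omega)$ for some $\mu>0$, and for $N=2$ also $u\in W^{2,q}(\Omega)$ for all $q<\infty$.
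\end{Thm}

The range \eqref{eq:range} contains the corners $\{a,b\}=\{N,N-\alpha\}$, which correspond to the false $L^1$ endpoint of the HLS inequality.

The second theorem describes the loss of compactness. We say that $(u_n)\subset\mathcal S(\Omega)$ \emph{concentrates at} $x_0\in\overline\Omega$ if $\omega^{-1}|\nabla u_n|^N\dd x\rightharpoonup\delta_{x_0}$ as measures. Let $\mathcal C(x_0)$ be the supremum of $\limsup_n\F(u_n)$ over all such sequences. For nonnegative functions on $\R^N$ write
\[
 \I[f](x):=\int_{\R^N}\frac{f(y)}{|x-y|^\alpha}\dd y,\qquad
 \B(f_1,f_2):=\int_{\R^N}f_1\,\I[f_2]\dd x,
\]
and set $V:=\I[\one_\Omega]$ and $I_\alpha(\Omega):=\B(\one_\Omega,\one_\Omega)=\F(0)$.

The domain enters through a radius function. Let $\rad E$ be the radius of a ball of volume $|E|$. For compact $E\subset\Omega$ with $|E|>0$, define $M(E)$ and $R(E)$ by
\begin{equation}\label{eq:modulus}
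 \begin{gathered}
 M(E)^{1-N}:=\min\{D(\phi):\phi\in W_0^{1,N}(\Omega),\ \phi=1\text{ a.e.\ on }E\},\\
 R(E):=e^{M(E)}\rad E,
 \end{gathered}
\end{equation}
and put
\begin{equation}\label{eq:radius}
 r_\Omega(x_0):=\lim_{\rho\downarrow0}\ \sup\{R(E):E\subset\Omega\cap B_\rho(x_0)\},
 \qquad x_0\in\overline\Omega.
\end{equation}
For smooth $\Omega$ this is the $N$-harmonic radius (the conformal radius if $N=2$), extended by zero to $\partial\Omega$; see Lemma~\ref{lem:radius}. In general it can be positive at boundary points, as it is at the center of a punctured ball. The Robin function of the Laplacian was extended to irregular boundary points, for a similar purpose, in \cite{FGM}.

The shape of a concentrating density is described by the convex functions
\[
 W(z):=(p-1)z^N-pz+1,\qquad Z(z):=(p-1)z^N\qquad(z\ge0).
\]
They are nonnegative and vanish only at $z=1$ and $z=0$, respectively. For measurable $m:\R\to[0,1]$ let
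\begin{equation}\label{eq:profile}
 H_m(t):=\int_{-\infty}^tW(m)\dd s+\int_t^\infty Z(m)\dd s,\qquad
 g_m(x):=\frac1{|x|}\,e^{-H_m(\log(1/|x|))},
\end{equation}
and let $\mathcal P$ be the set of those $m$ with $H_m(0)<\infty$. Finally, set
\begin{equation}\label{eq:K}
 \J(g):=\sigma\int_{\R^N}g^N\dd x+\chi\,\B(g^a,g^b),\qquad
 K(x_0):=\sup_{m\in\mathcal P}\J\bigl(r_\Omega(x_0)g_m\bigr).
\end{equation}
Here $\sigma:=V(x_0)$ if $\max\{a,b\}=N$, and $\chi:=1$ if $a+b=2N-\alpha$. Otherwise the respective coefficient is zero and the term is omitted.

\begin{Thm}[Exact concentration level]\label{thm:level}
Assume \eqref{eq:range}. For every $x_0\in\overline\Omega$, the supremum in \eqref{eq:K} is attained and
\[
 \mathcal C(x_0)=I_\alpha(\Omega)+K(x_0).
\]
If $K(x_0)>0$, there is a sequence $(u_n)$ concentrating at $x_0$ with $\F(u_n)>\mathcal C(x_0)$ for all $n$. In all cases
\begin{equation}\label{eq:gap}
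 \Lambda>\max_{\overline\Omega}\mathcal C.
\end{equation}
\end{Thm}

The next statement compares $K$ with the Carleson--Chang constant $A_N:=|B_1|\,e^{1+\frac12+\dots+\frac1{N-1}}$.

\begin{Prop}[The constants]\label{prop:constants}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\max\{a,b\}=N$ and $a+b<2N-\alpha$, then $K(x_0)=A_NV(x_0)\,r_\Omega(x_0)^N$.
\item If $\max\{a,b\}<N$ and $a+b=2N-\alpha$, then $K(x_0)=\kappa\,r_\Omega(x_0)^{2N-\alpha}$, where
\begin{equation}\label{eq:kappa}
 \kappa:=\max_{m\in\mathcal P}\B(g_m^a,g_m^b)\le C_{\mathrm{HLS}}\,A_N^{(2N-\alpha)/N}
\end{equation}
and $C_{\mathrm{HLS}}$ is the norm of $\B$ on $L^{N/a}(\R^N)\times L^{N/b}(\R^N)$. Equality holds in \eqref{eq:kappa} if and only if $N=2$ and $a=b$.
\end{enumerate}
\end{Prop}

In the equality case $\kappa=\frac{2\pi^2}{2-\alpha}e^{(4-\alpha)/2}$, which is Gao's constant. In the other cases we have no closed form for $\kappa$, and the proof of attainment does not need one.

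As in \cite{CC,Flucher,Gao}, attainment follows from the gap \eqref{eq:gap}. For the upper bound we first remove the background, an idea we take from \cite{Gao}. We then replace the domain by a ball using capacity, in the spirit of \cite{Flucher,Li,CNR}, and pass to a weak limit of the rescaled radial derivative. This limit is the function $m$ in \eqref{eq:profile}. No Euler--Lagrange equation or classification theorem is involved.

For the lower bound we compose an optimal profile with a Green function. This is the harmonic transplantation used in \cite{Flucher,Lin,CNR}. A local functional sees only the volumes of the level sets, and transplantation does not decrease them. The Riesz energy also sees their shapes, and it drops when they are not concentric balls. We prove that this loss is quadratic in the gradient of the regular part of the Green function, and that this gradient is square integrable in logarithmic coordinates on every bounded open set. Hence the loss at scale $e^{-T}$ is $o(1/T)$ along a sequence $T\to\infty$. It is outweighed by the gain of order $T^{-1/(N-1)}$ from the region away from the pole, which is familiar from the local problem \cite{Li}.

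Section~\ref{sec:prelim} contains the radial and capacitary estimates. Section~\ref{sec:sharp} treats the range \eqref{eq:range} and the background. The upper bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:test} constructs the test functions and proves Theorem~\ref{thm:level} and Proposition~\ref{prop:constants}. Section~\ref{sec:attain} finishes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Sobolev functions are extended by zero, and $B_\rho:=B_\rho(0)$. Positive constants $c,C$ may depend on $N,\alpha,a,b,\Omega,x_0$, but never on the parameters $n$, $T$, $\tau$ below. We use the coordinates
\[
 t=\log(1/|x|),\qquad\theta=x/|x|,
\]
and $\dd\theta$ is the uniform probability measure on $\Sp$. If $\bar\nabla$ denotes the gradient on the cylinder $\R\times\Sp$, then $\dd x=\omega e^{-Nt}\dd t\dd\theta$ and $D(u)=\iint|\bar\nabla u|^N\dd t\dd\theta$. We fix $\nu=\nu(N)\in(0,\frac12)$ so small that
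\begin{equation}\label{eq:nu}
 (N\nu)^{1/N}+(N\nu)^{1/(N-1)}\le\tfrac14,\qquad W+Z\ge2\nu\ \text{ on }[0,\infty),
\end{equation}
and define
\[
 \Gamma_\tau(x):=e^{t-\nu|t-\tau|}\qquad(\tau\in\R).
\]

\subsection{Estimates for the Riesz interaction}

Let $f^*$ be the symmetric decreasing rearrangement of $f\ge0$. We use the Riesz inequality $\B(f_1,f_2)\le\B(f_1^*,f_2^*)$ and the P\'olya--Szeg\H o inequality $D(u^*)\le D(u)$. The HLS inequality states that $\B$ is bounded on $L^{q_1}\times L^{q_2}$ if $q_1,q_2>1$ and $1/q_1+1/q_2=2-\alpha/N$; see \cite{LL}.

The functional $\J$ is monotone, satisfies $\J(g)\le\J(g^*)$, and is invariant under the \emph{dilations} $g\mapsto\ell g(\ell\,\cdot)$, $\ell>0$. These act on the function $|x|g$ as translations in $t$.

\begin{Lem}[Interaction of envelopes]\label{lem:envelope}
If $a,b\le N$ and $a+b=2N-\alpha$, then for all $\tau,\tau'\in\R$,
\[
 \I[\Gamma_\tau^b](x)\le C|x|^{a-N},\qquad \B(\Gamma_{\tau'}^a,\Gamma_\tau^b)\le C.
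\]
\end{Lem}
\begin{proof}
For $k>0$ we have $\int|y|^{k-N}\Gamma_\tau^k\dd y=2\omega/(k\nu)$. Where $|x-y|<|x|/2$ we have $\Gamma_\tau(y)\le2/|x|$, so this region contributes at most $C|x|^{N-\alpha-b}=C|x|^{a-N}$ to the potential. Elsewhere $|x-y|\ge\frac13\max\{|x|,|y|\}$. Since $\alpha$ is the sum of the nonnegative numbers $N-a$ and $N-b$, this gives $|x-y|^{-\alpha}\le C|x|^{a-N}|y|^{b-N}$. Now use the first formula with $k=b$, and then with $k=a$.
\end{proof}

Under \eqref{eq:range} this has two consequences for nonnegative functions. First, if $g'\le C\Gamma_\tau$, $g''\le\eps\Gamma_{\tau'}$ with $\eps\le1$, and $g'g''=0$, then
\begin{equation}\label{eq:discard}
 \J(g'+g'')\le\J(g')+C\eps^{\min\{a,b\}}.
\end{equation}
Second, by the reverse Fatou lemma,
\begin{equation}\label{eq:fatou}
 g_n\le C\Gamma_0,\quad\limsup_ng_n\le g\ \text{ a.e.}
 \quad\Longrightarrow\quad\limsup_n\J(g_n)\le\J(g).
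\end{equation}

\subsection{Exponential integrability}

\begin{Lem}[Moser's inequality and Lions' alternative]\label{lem:moser}
\textup{(\cite{Moser}; \cite[Theorem~I.6]{Lions}, see also \cite{CCH}.)}
The integrals $\int_\Omega e^{N|u|^p}\dd x$ are bounded on $\mathcal S(\Omega)$. Every sequence in $\mathcal S(\Omega)$ has a subsequence $(u_n)$ which either concentrates at a point of $\overline\Omega$, or for which $e^{|u_n|^p}$ is bounded in $L^q(\Omega)$ for some $q>N$.
\end{Lem}

No regularity of $\Omega$ is needed here, because the functions can be extended by zero to a ball.

Each $u\in W_0^{1,N}(\Omega)$ is the sum of a bounded function and a function of arbitrarily small energy. Hence, for each $k>0$, the integral $\int_\Omega e^{k|v|^p}\dd x$ is bounded for $v$ in a neighborhood of $u$. The function $s\mapsto e^{k|s|^p}$ is $C^1$, so Vitali's theorem and the Sobolev embeddings show that $u\mapsto e^{k|u|^p}$ is a $C^1$ map into every $L^q(\Omega)$, $q<\infty$. Thus $\F$ is $C^1$ on $W_0^{1,N}(\Omega)$.

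We also need a pointwise form of Moser's one-dimensional lemma. The two-point comparison in its proof is of the kind used in \cite{Moser,Adams}.

\begin{Lem}[Radial functions have one concentration scale]\label{lem:radial}
Let $U\ge0$ be locally absolutely continuous on $[0,\infty)$, with $U(0)=0$ and $\int_0^\infty|U'|^N\le1$. Put $\delta(s):=s-U(s)^p$. Then $\delta\ge0$, and there is $\tau\ge0$ such that every $s\ge0$ satisfies
\[
 \delta(s)\ge\nu s\qquad\text{or}\qquad\delta(s)+1\ge\max\{\nu|s-\tau|,\delta(\tau)\}.
\]
\end{Lem}
\begin{proof}
H\"older's inequality gives $\delta\ge0$ and $\int_0^s|U'|^N\ge(1-\delta(s)/s)^{N-1}$. Let $\Sigma:=\{s>0:\delta(s)<\nu s\}$, which we may assume nonempty. We claim that
\[
 \max\{\delta(s),\delta(s+\ell)\}\ge\nu\ell\qquad(s\in\Sigma,\ \ell>0).
\]
Suppose $\delta(s)<\nu\ell$ and put $\eps:=\int_s^\infty|U'|^N\le N\delta(s)/s$. Then $\eps\le N\nu$, $s\eps\le N\nu\ell$, and $U(s+\ell)\le s^{1/p}+\eps^{1/N}\ell^{1/p}$. Since $1<p\le2$, we have $(x+y)^p\le x^p+2x^{p-1}y+2y^p$ for $x,y\ge0$. Hence, by \eqref{eq:nu},
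\[
 U(s+\ell)^p\le s+2(s\eps)^{1/N}\ell^{1/p}+2\eps^{1/(N-1)}\ell\le s+\ell/2.
\]
So $\delta(s+\ell)\ge\ell/2$, which proves the claim. Choose $\tau\in\Sigma$ with $\delta(\tau)\le\inf_\Sigma\delta+1$. For $s\in\Sigma$ we then have $\delta(s)+1\ge\max\{\delta(s),\delta(\tau)\}\ge\nu|s-\tau|$.
\end{proof}

\subsection{Capacities and Green functions}

Let $E$ be as in \eqref{eq:modulus}, let $M=M(E)$, and let $w=w_E$ be $M$ times the minimizer. Then $0\le w\le M$ and $D(w)=M$. The first variation gives
\begin{equation}\label{eq:flux}
 \frac1\omega\int|\nabla w|^{N-2}\nabla w\cdot\nabla\phi\dd x=k
 \quad\text{if }\phi\in W_0^{1,N}(\Omega)\text{ equals the constant $k$ a.e.\ on }E.
\end{equation}
Taking $\phi=\min\{w,s\}$ yields $D(\min\{w,s\})=s$ for $0\le s\le M$. So $w$ pushes the measure $\omega^{-1}|\nabla w|^N\dd x$ forward to Lebesgue measure on $[0,M]$, and
\begin{equation}\label{eq:transplant}
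 D(\psi(w))=\int_0^M|\psi'|^N\dd s\qquad\text{for Lipschitz $\psi$ with }\psi(0)=0.
\end{equation}
For $0\le s<M$, the function $((w-s)_+)^*$ has energy at most $M-s$. It falls from $M-s$ to $0$ between the radii $\rad E$ and $\rad\{w>s\}$. H\"older's inequality in $t$ gives $M-s\le\log(\rad\{w>s\}/\rad E)$, that is,
\begin{equation}\label{eq:volume}
 \rad\{w>s\}\ge R(E)\,e^{-s}\qquad(0\le s<M).
\end{equation}
In particular $R(E)\le\rad\Omega$, so $r_\Omega$ is bounded. It is upper semicontinuous by definition, and it scales like a length. Thus any point where it is positive can be normalized as in the next lemma.

\begin{Lem}[A generalized Green function]\label{lem:green}
Suppose $0\in\overline\Omega$ and $r_\Omega(0)=1$. There are $C_0\ge1$ and $G\in W^{1,N}_{\mathrm{loc}}(\R^N\setminus\{0\})$, with $G\le0$ a.e.\ outside $\Omega$, such that:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
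\item if $\psi$ is Lipschitz, vanishes on $(-\infty,0]$, and $\psi'\in L^N(\R)$, then $\psi(G)\in W_0^{1,N}(\Omega)$ and $D(\psi(G))\le\int|\psi'|^N$;
\item $\rad\{G\ge s\}\ge e^{-s}$ for all $s\in\R$;
\item $h:=G-t$ satisfies $h\le C_0$ and $\iint_{\R\times\Sp}|\bar\nabla h|^2\dd t\dd\theta<\infty$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix $t_0\le0$ with $\Omega\subset\{t>t_0\}\cup\{0\}$. Choose $L_n\to\infty$ and compact sets $E_n\subset\Omega\cap B_{e^{-L_n}}$ with $\frac12\le R(E_n)\to1$. Then $M(E_n)\to\infty$. Write $w=w_{E_n}$ and
\[
 \E(L):=\int_{t_0}^L\!\int_{\Sp}\bigl(|\bar\nabla(w-t)|^2+|\bar\nabla(w-t)|^N\bigr)\dd\theta\dd t.
\]

\smallskip\noindent\emph{Step 1: a differential inequality.}
For a.e.\ $L\in(t_0,L_n)$, Morrey's inequality on $\Sp$ shows that $w(L,\cdot)$ is continuous, with
\begin{equation}\label{eq:osc}
 \osc w(L,\cdot)\le C\E'(L)^{1/N}.
\end{equation}
Let $k$ be its maximum and $\bar w$ its mean. The function $(w-k)_+\one_{\{t<L\}}$ is in $W^{1,N}(\R^N)$ and lies between $0$ and $w$, so it is in $W_0^{1,N}(\Omega)$. It vanishes on $E_n$, so its energy is zero by \eqref{eq:flux}. Hence $w\le k$ on $\{t<L\}$. By \eqref{eq:volume}, or by \eqref{eq:modulus} if $k=M(E_n)$,
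\begin{equation}\label{eq:k-lower}
 k-L\ge\log R(E_n).
\end{equation}
For a unit vector $e$ and every $\xi$ we have $|e+\xi|^N\ge1+Ne\cdot\xi+c(|\xi|^2+|\xi|^N)$. Apply this with $e=\bar\nabla t$ and $\xi=\bar\nabla(w-t)$. Since $w=0$ at $t=t_0$,
\[
 k=D(\min\{w,k\})\ge\int_{t_0}^L\!\int_{\Sp}|\bar\nabla w|^N\dd\theta\dd t
 \ge N\bar w-(N-1)(L-t_0)+c\,\E(L).
\]
Together with \eqref{eq:osc}, this gives
\begin{equation}\label{eq:ode}
 c\,\E(L)+(N-1)(k-L+t_0)\le N(k-\bar w)\le C\E'(L)^{1/N}.
\end{equation}

\smallskip\noindent\emph{Step 2: uniform bounds.}
By \eqref{eq:k-lower} and \eqref{eq:ode}, there is $C_1$ such that $\E'\ge c\,\E^N$ a.e.\ where $\E\ge C_1$. If $\E(L_n-1)\ge C_1$, integration over $(L_n-1,L_n)$ gives $\E(L_n-1)^{1-N}\ge c$. So in either case
\begin{equation}\label{eq:E-bound}
 \E(L_n-1)\le C.
\end{equation}
Every unit interval in $(t_0,L_n-1)$ therefore contains an admissible $L$ with $\E'(L)\le C$. For this $L$, \eqref{eq:ode} gives $k\le L+C$. As $w\le k$ on $\{t<L\}$, we obtain $0\le w\le t+C$ for $t_0<t<L_n-2$.

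\smallskip\noindent\emph{Step 3: the limit.}
By Step~2, a subsequence of $(w_{E_n})$ converges to a function $G\ge0$, a.e.\ and weakly in $W^{1,N}((t_0,L)\times\Sp)$ for every $L$. Extend it by $G:=t-t_0$ for $t\le t_0$. Then (iii) follows from Step~2. Part (i) follows from \eqref{eq:transplant} and weak lower semicontinuity. For $s>0$, (ii) follows from \eqref{eq:volume} and $|\{G\ge s\}|\ge\limsup_n|\{w_{E_n}>s\}|$. For $s\le0$ it holds because $\{G\ge s\}=\{t\ge s+t_0\}$.
\end{proof}

The next lemma only serves to identify $r_\Omega$. The proofs of the theorems do not use it.

\begin{Lem}[Identification of the radius]\label{lem:radius}
If $x_0\in\partial\Omega$ is the vertex of an exterior cone, then $r_\Omega(x_0)=0$. If $x_0\in\Omega$, then $r_\Omega(x_0)=\limsup_{\eps\downarrow0}R(\overline B_\eps(x_0))>0$, and for smooth $\Omega$ this is the $N$-harmonic radius.
\end{Lem}
\begin{proof}
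At an interior point, comparison with a ball gives $R(\overline B_\eps(x_0))\ge\operatorname{dist}(x_0,\partial\Omega)$. So in both cases it is enough to consider $x_0=0$ with $r_\Omega(0)=1$, and we use the notation of the last proof. Given $j$, take $n\ge j$ with $L_n>2j+1$. By \eqref{eq:E-bound}, the set of $L\in(j,2j)$ with $\E'(L)\le C/j$ has positive measure. For such $L$, \eqref{eq:osc} and \eqref{eq:k-lower} show that $k':=\min w(L,\cdot)\ge L-o(1)$ as $j\to\infty$.

An exterior cone forces $k'=0$ for a.e.\ large $L$, which is a contradiction. If $0\in\Omega$, the function equal to $\min\{w,k'\}$ for $t<L$ and to $k'$ for $t\ge L$ lies in $W_0^{1,N}(\Omega)$ and has energy at most $k'$. Hence $M(\overline B_{e^{-L}})\ge k'$ and $R(\overline B_{e^{-L}})\ge1-o(1)$. The reverse inequality is part of \eqref{eq:radius}.

For smooth $\Omega$, the Dirichlet Green function with $-\Delta_NG_0=\omega\delta_{x_0}$ satisfies $G_0(x)=\log(\varrho/|x-x_0|)+o(1)$ as $x\to x_0$ \cite{KV}, and $\varrho$ is by definition the $N$-harmonic radius. The set $\{G_0\ge s\}$ has $M=s$ and lies between two balls about $x_0$ of radii $\varrho e^{-s}(1+o(1))$. Since $M$ is monotone, $R(\overline B_\eps(x_0))\to\varrho$.
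\end{proof}

\section{The sharp range and nonlocal compactness}\label{sec:sharp}

\subsection{The admissible exponents}

\begin{Prop}[Boundedness]\label{prop:bounded}
We have $\Lambda<\infty$ if and only if \eqref{eq:range} holds.
\end{Prop}
\begin{proof}
Assume \eqref{eq:range}. After increasing $a$ and $b$ within this range, we may suppose $a+b=2N-\alpha$. Let $u\in\mathcal S(\Omega)$ and $\ell:=\rad\Omega$, and write $|u|^*=U(t+\log\ell)$ on $B_\ell$. Lemma~\ref{lem:radial} gives
\[
 e^{(|u|^*)^p}\one_{B_\ell}\le e\ell\,(\Gamma_{-\log\ell}+\Gamma_{\tau-\log\ell}).
\]
The Riesz inequality and Lemma~\ref{lem:envelope} now show that $\F(u)\le C$.

Conversely, suppose after a translation that $B_\ell\subset\Omega$. The Moser function $u=T^{-1/N}\min\{(t+\log\ell)_+,T\}$ has $D(u)=1$, and $u^p=T$ on $B:=B_{\ell e^{-T}}$. Integrating over $B\times B$, $B\times\Omega$ and $\Omega\times B$ gives
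\[
 \F(u)\ge c\max\bigl\{e^{(a+b-2N+\alpha)T},\,e^{(a-N)T},\,e^{(b-N)T}\bigr\}.
\]
This is unbounded as $T\to\infty$ unless \eqref{eq:range} holds.
\end{proof}

From now on we assume \eqref{eq:range}. Since $\F(u)>\F(0)$ for $u\ne0$, we have $\Lambda>I_\alpha(\Omega)$.

\subsection{Compactness and removal of the background}

\begin{Lem}[Nonlocal alternative]\label{lem:alternative}
If $u_n\in\mathcal S(\Omega)$ and $u_n\rightharpoonup u$, then a subsequence either concentrates at a point of $\overline\Omega$ or satisfies $\F(u_n)\to\F(u)$.
\end{Lem}
\begin{proof}
In the second case of Lemma~\ref{lem:moser}, Vitali's theorem gives $e^{|u_n|^p}\to e^{|u|^p}$ in $L^q(\Omega)$ for some $q>N$. We have $a/q<1$, $b/q<1$ and $(a+b)/q<2-\alpha/N$. By the HLS and H\"older inequalities, $\B$ is bounded on $L^{q/a}(\Omega)\times L^{q/b}(\Omega)$, and the claim follows.
\end{proof}

\begin{Lem}[Background splitting]\label{lem:split}
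Let $u_n\in\mathcal S(\Omega)$ be nonnegative Lipschitz functions with compact support in $\Omega$, concentrating at $x_0=0$. There are $\rho_n\to0$ such that, for large $n$, $u_n<1$ on $\partial B_{\rho_n}$ and
\[
 \F(u_n)=I_\alpha(\Omega)+\J(g_n)+o(1),\qquad
 g_n:=e^{u_n^p}\one_{E_n},\quad E_n:=\{u_n\ge1\}\cap B_{\rho_n}.
\]
\end{Lem}
\begin{proof}
For fixed $\rho>0$, concentration and Poincar\'e's inequality give $u_n\to0$ in $W^{1,N}(\R^N\setminus\overline B_\rho)$. By Fubini's theorem and Morrey's inequality on spheres, for large $n$ we have $u_n<1$ on some sphere with radius in $(\rho,2\rho)$. A diagonal choice gives $\rho_n\to0$ such that $u_n<1$ on $\partial B_{\rho_n}$ and such that $z_n:=(u_n-1)_+\one_{\{|x|>\rho_n\}}\in W_0^{1,N}(\Omega)$ satisfies $D(z_n)\to0$.

Let $f_n:=e^{u_n^p}\one_{\Omega\setminus E_n}\le e^{(1+z_n)^p}$. By Lemma~\ref{lem:moser} and Vitali's theorem, $f_n^a$ and $f_n^b$ tend to $\one_\Omega$ in every $L^q$, $q<\infty$. So their potentials tend to the continuous function $V$ uniformly on $\Omega$. The integrals $\int g_n^N$ are bounded and $|E_n|\to0$, so $\int g_n^k\to0$ for $0<k<N$. At most one of $a,b$ equals $N$. Therefore
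\[
 \B(f_n^a,f_n^b)\to I_\alpha(\Omega),\qquad
 \B(g_n^a,f_n^b)+\B(f_n^a,g_n^b)=\sigma\int g_n^N\dd x+o(1).
\]
It remains to show that $\B(g_n^a,g_n^b)\to0$ when $\chi=0$. In that case choose $\alpha'\in(\alpha,N)$ with $a+b\le2N-\alpha'$. Proposition~\ref{prop:bounded} for the exponent $\alpha'$ gives $\B(g_n^a,g_n^b)\le C\rho_n^{\alpha'-\alpha}$.
\end{proof}

\section{An upper bound for concentrating sequences}\label{sec:upper}

\begin{Prop}[Upper bound]\label{prop:upper}
For every $x_0\in\overline\Omega$ we have $\mathcal C(x_0)\le I_\alpha(\Omega)+K(x_0)$.
\end{Prop}
\begin{proof}
Let $(u_n)$ concentrate at $x_0=0$. Since $\F$ is continuous and $\F(u)=\F(|u|)$, we may assume by density that Lemma~\ref{lem:split} applies. We must show that $\limsup_n\J(g_n)\le K(0)$. Passing to a subsequence, we may assume that $\J(g_n)$ converges to this upper limit, and that the limit is positive. Then $E_n$ is a compact subset of $\Omega$ of positive measure. Put $M_n:=M(E_n)$ and $R_n:=R(E_n)$. By \eqref{eq:radius} we may assume that $R_n\to R_\infty\le r_\Omega(0)$.

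\smallskip\noindent\emph{Step 1: reduction to a ball.}
In the variable $s=\log(R_n/|x|)$, the ball of radius $\rad E_n$ is $\{s>M_n\}$. Define
\[
 U_n(s):=\begin{cases}s/M_n,&0\le s\le M_n,\\
 1+\bigl((u_n-1)\one_{E_n}\bigr)^*(x),&s>M_n.\end{cases}
\]
This function is continuous and nondecreasing. Since $\min\{u_n,1\}$ is admissible in \eqref{eq:modulus},
\[
 \int_0^\infty|U_n'|^N\dd s\le M_n^{1-N}+D\bigl((u_n-1)\one_{E_n}\bigr)
 \le D(\min\{u_n,1\})+D((u_n-1)_+)\le1.
\]
Let $\delta_n$ and $\tau_n$ be given by Lemma~\ref{lem:radial}. Then $g_n^*=e^{s-\delta_n(s)}\one_{\{s>M_n\}}$, which is a dilate of
\[
 \tilde g_n:=R_n\,e^{t-\delta_n(\tau_n+t)}\one_{\{\tau_n+t>M_n\}}.
\]
Hence $\J(g_n)\le\J(\tilde g_n)$.

\smallskip\noindent\emph{Step 2: domination.}
Let $g_n''$ be the restriction of $\tilde g_n$ to the set where $\delta_n(\tau_n+t)\ge\nu(\tau_n+t)$, and let $g_n':=\tilde g_n-g_n''$. By Lemma~\ref{lem:radial},
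\[
 g_n''\le R_ne^{-\nu M_n}\Gamma_{M_n-\tau_n},\qquad
 g_n'\le eR_n\min\{\Gamma_0,e^{t-\delta_n(\tau_n)}\}\one_{\{\tau_n+t>M_n\}}.
\]
Since $R_ne^{-\nu M_n}=R_n^{1-\nu}(\rad E_n)^\nu\to0$, \eqref{eq:discard} gives $\J(g_n)\le\J(g_n')+o(1)$. The limit of $\J(g_n)$ is positive, so by \eqref{eq:fatou} no subsequence of $(g_n')$ tends to zero pointwise. Consequently $R_\infty>0$, and hence $M_n\to\infty$. For the same reason $\tau_n\to\infty$ and $\delta_n(\tau_n)$ is bounded.

\smallskip\noindent\emph{Step 3: the limiting profile.}
For $s>0$ and $\ell:=U_n(s)^{1/(N-1)}$ we have $\ell U_n(s)=\ell^N=U_n(s)^p$. Therefore
\[
 \int_0^sW(\ell U_n')+\int_s^\infty Z(\ell U_n')
 =s-p\ell U_n(s)+(p-1)\ell^N\int_0^\infty|U_n'|^N\le\delta_n(s).
\]
Set $m_n(t):=\tau_n^{1/N}U_n'(\tau_n+t)\ge0$. For fixed $t\in\R$ and large $n$, the last inequality reads
\begin{equation}\label{eq:legendre}
 \int_{-\tau_n}^tW(\ell_nm_n)+\int_t^\infty Z(\ell_nm_n)\le\delta_n(\tau_n+t),
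 \qquad \ell_n^N=\frac{\tau_n+t-\delta_n(\tau_n+t)}{\tau_n}.
\end{equation}
Along any subsequence on which $\delta_n(\tau_n+t)$ is bounded, the numbers $\ell_n$ tend to $1$. The case $t=0$ shows that $(m_n)$ is bounded in $L^N_{\mathrm{loc}}(\R)$. Pass to a subsequence with weak limit $\tilde m$, and put $m:=\min\{\tilde m,1\}$. Then $W(m)\le W(\tilde m)$ and $Z(m)\le Z(\tilde m)$. Since $W$ and $Z$ are convex and nonnegative, \eqref{eq:legendre} gives
\[
 H_m(t)\le\liminf_n\delta_n(\tau_n+t)\qquad\text{for every }t\in\R.
\]
Thus $m\in\mathcal P$ and $\limsup_ng_n'\le R_\infty g_m$. By \eqref{eq:fatou}, $\lim_n\J(g_n)\le\J(R_\infty g_m)\le K(0)$.
\end{proof}

\section{Test functions and the exact level}\label{sec:test}

\subsection{An optimal profile}

For $m\in\mathcal P$ put $\Psi_m(t):=t-H_m(t)$. Since $H_m'=W(m)-Z(m)=1-pm$,
\begin{equation}\label{eq:Psi}
 g_m=e^{\Psi_m(t)},\qquad \Psi_m'=pm\in[0,p].
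\end{equation}
Translating $m$ dilates $g_m$.

\begin{Lem}[Existence of an optimal profile]\label{lem:profile}
The supremum in \eqref{eq:K} is finite and is attained by some $m\in\mathcal P$ with $H_m(t)\ge\nu|t|$ for all $t$. The same holds for $\sup_{m\in\mathcal P}\int g_m^N\dd x$.
\end{Lem}
\begin{proof}
For $m\in\mathcal P$ and $t<t'$, \eqref{eq:nu} gives
\[
 H_m(t)+H_m(t')\ge\int_t^{t'}(Z(m)+W(m))\dd s\ge2\nu(t'-t).
\]
So $H_m$ has a minimum point. After translating it to $0$ we have $H_m(t)\ge\nu|t|$, that is, $g_m\le\Gamma_0$. Hence the supremum is finite, and we may assume it is positive. Take a maximizing sequence $(m_n)$ normalized in this way, with weak-$*$ limit $m$ in $L^\infty(\R)$. Convexity gives $H_m\le\liminf_nH_{m_n}$ pointwise. By \eqref{eq:fatou}, the value at $m$ is at least the supremum. In particular $g_m\not\equiv0$, so $m\in\mathcal P$. Finally, translate $m$ as above. The proof for $\int g_m^N$ is the same.
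\end{proof}

\subsection{Transplantation and the strict inequality}

In this subsection $K(x_0)>0$. Replacing $\Omega$ by $\ell\Omega$ multiplies $\F$, $I_\alpha(\Omega)$ and $K$ by $\ell^{2N-\alpha}$. We may therefore assume that $x_0=0$ and $r_\Omega(0)=1$. Let $G,h,C_0$ be as in Lemma~\ref{lem:green} and $m$ as in Lemma~\ref{lem:profile}. Write $H=H_m$, $\Psi=\Psi_m$ and $g=g_m\le\Gamma_0$, so that $\J(g)=K(0)$. With $\gamma:=\nu\min\{a,b\}$, put
\[
 \norm{\zeta}_*^2:=\iint_{\R\times\Sp}|\zeta|^2e^{-\gamma|t|}\dd t\dd\theta.
\]
The next lemma shows that deforming the level sets of $g$, without decreasing their volumes, lowers $\J$ only to second order.

\begin{Lem}[The loss is quadratic]\label{lem:quadratic}
There are $\eps_0,C>0$ with the following property. Let $0<\eps\le\eps_0$, and let $\eta\in W^{1,2}_{\mathrm{loc}}(\R\times\Sp)$ satisfy
\[
 \eta\le C_0,\qquad\norm{\bar\nabla\eta}_*\le\eps,\qquad
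 \rad\{t+\eta\ge s\}\ge e^{-s}\quad\text{for all }s\in\R.
\]
Then $\J(e^{\Psi(t+\eta)})\ge\J(g)-C\eps^2$.
\end{Lem}
\begin{proof}
Consider the positive radial function
\[
 P:=N\sigma g^N+\chi\bigl(a\,g^a\I[g^b]+b\,g^b\I[g^a]\bigr)
\]
as a function of $t$. It is nondecreasing, because convolutions of symmetric decreasing functions are symmetric decreasing. By \eqref{eq:Psi}, $g(e^{-\ell}x)\le e^{p\ell}g(x)$ for $\ell\ge0$. The homogeneity of the kernel then gives $P(t+\ell)\le e^{C\ell}P(t)$. Together with Lemma~\ref{lem:envelope}, this yields
\begin{equation}\label{eq:P}
 P(t)e^{-Nt}\le Ce^{-\gamma|t|},\qquad
 P(s)\le CP(t),\qquad|P(s)-P(t)|\le C|s-t|P(t)
\end{equation}
whenever $s\le t+C_0$. For functions $\zeta\le C_0$ with $\norm\zeta_*<\infty$, define
\[
 X(\zeta):=\int_{\R^N}\int_t^{t+\zeta}\Psi'(s)P(t)\dd s\dd x,\qquad
 Y(\zeta):=\int_{\R^N}\int_t^{t+\zeta}\Psi'(s)P(s)\dd s\dd x.
\]
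By \eqref{eq:Psi} and \eqref{eq:P}, these integrals converge absolutely. Both functionals are nondecreasing in $\zeta$ and Lipschitz for $\norm\cdot_*$, and
\begin{equation}\label{eq:XY}
 |X(\zeta)-Y(\zeta)|\le C\norm\zeta_*^2.
\end{equation}
Since $\Psi'\not\equiv0$, Fubini's theorem shows that for constants $k\in(0,1]$,
\begin{equation}\label{eq:XY-constants}
 X(k)\ge ck,\qquad Y(-k)\le-ck.
\end{equation}

The finite measure $e^{-\gamma|t|}\dd t\dd\theta$ satisfies the Poincar\'e inequality, since both of its factors do. So there is a constant $\bar\eta$ with $\norm{\eta-\bar\eta}_*\le C\eps$. Applying $e^z\ge1+z$ inside the integrals that define $\J$, we get
\[
 \J(e^{\Psi(t+\eta)})\ge\J(g)+\int_{\R^N}\bigl(\Psi(t+\eta)-\Psi(t)\bigr)P\dd x=\J(g)+X(\eta).
\]
The volume hypothesis gives
\[
 Y(\eta)=\int_\R\Psi'(s)P(s)\bigl(|\{t+\eta\ge s\}|-|B_{e^{-s}}|\bigr)\dd s\ge0.
\]

It remains to prove $X(\eta)\ge-C\eps^2$. Let $k:=A\eps$, where $A$ is a large constant, and let $\eps_0:=1/A$. If $\bar\eta\le-k$, then $|\max\{\eta,-k\}+k|\le|\eta-\bar\eta|$, and \eqref{eq:XY-constants} gives
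\[
 Y(\eta)\le Y(\max\{\eta,-k\})\le-cA\eps+C\eps.
\]
This is negative for large $A$, so this case does not occur. If $\bar\eta\ge k$, then in the same way
\[
 X(\eta)\ge X(\min\{\eta,k\})\ge cA\eps-C\eps\ge0.
\]
With $A$ now fixed, the remaining case is $|\bar\eta|<k$. Here $\norm\eta_*\le C\eps$, and \eqref{eq:XY} gives $X(\eta)\ge Y(\eta)-C\eps^2\ge-C\eps^2$.
\end{proof}

\begin{Prop}[A concentrating sequence above the level]\label{prop:test}
If $K(x_0)>0$, there are a sequence $T\to\infty$ and functions $u_T\in\mathcal S(\Omega)$, concentrating at $x_0$, such that
\begin{equation}\label{eq:strict}
 \F(u_T)\ge I_\alpha(\Omega)+K(x_0)+c\,T^{-1/(N-1)}.
\end{equation}
\end{Prop}
\begin{proof}
We keep the normalization and notation above.

\smallskip\noindent\emph{Step 1: the test function.}
For large $T$ put
\[
 \psi(s):=\int_0^{s_+}m(z-T)\dd z,\qquad
 Q:=\int_{-T}^\infty m^N\dd z,\qquad u_T:=Q^{-1/N}\psi(G).
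\]
By Lemma~\ref{lem:green}(i), $u_T\in\mathcal S(\Omega)$. Jensen's inequality gives $W(\psi(1))\le\int_{-T}^{1-T}W(m)\to0$, so $\psi(1)\to1$ as $T\to\infty$. It follows that $Q\to\infty$. Also $Q\le T+C$.

For $s\ge0$, Young's inequality gives
\[
 \frac{\psi(s)^p}{Q^{p-1}}\ge p\psi(s)-(p-1)Q
 =s-\int_{-T}^{s-T}W(m)-\int_{s-T}^\infty Z(m)\ge s-H(s-T).
\]
Since $p/N=p-1$, we conclude that
\begin{equation}\label{eq:hat-g}
 e^{u_T^p}\ge\hat g:=e^{T+\Psi(G-T)}\qquad\text{on }\{G>0\}.
\end{equation}

\smallskip\noindent\emph{Step 2: choice of the scales.}
The function $\hat g$ is defined on all of $\R^N$. It is a dilate of $e^{\Psi(t+\eta_T)}$, where $\eta_T(t,\theta):=h(t+T,\theta)$. By Lemma~\ref{lem:green}, $\eta_T\le C_0$ and
\[
 \rad\{t+\eta_T\ge s\}=e^T\rad\{G\ge s+T\}\ge e^{-s}.
\]
By Fubini's theorem and Lemma~\ref{lem:green}(iii), $\int_0^\infty\norm{\bar\nabla\eta_T}_*^2\dd T<\infty$. Hence $T\norm{\bar\nabla\eta_T}_*^2\to0$ along some sequence $T\to\infty$, to which we now restrict. Lemma~\ref{lem:quadratic} gives
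\begin{equation}\label{eq:loss}
 \J(\hat g)\ge K(0)-o(1/T).
\end{equation}

\smallskip\noindent\emph{Step 3: restriction to the core.}
Let $\Omega_T:=\{G>T/2\}$ and $\Omega':=\Omega\setminus\Omega_T$. Up to a null set, $\Omega_T\subset\Omega\cap B_{e^{C_0-T/2}}$. From $G\le t+C_0$, \eqref{eq:Psi} and $H(t)\ge\nu|t|$ we get $\hat g\le C\Gamma_T$. For $t\le T/2$ this says that $\hat g\le Ce^{-\nu T/2}\Gamma_{T/2}$. At points outside $\Omega_T$ with $t\ge T/2$ we have
\[
 \hat g\le e^{T/2-H(-T/2)}\le e^{-\nu T/2}\Gamma_{T/2}.
\]
By \eqref{eq:discard} and \eqref{eq:loss}, the function $f:=\hat g\one_{\Omega_T}$ therefore satisfies
\begin{equation}\label{eq:core}
 \J(f)\ge K(0)-o(1/T).
\end{equation}

\smallskip\noindent\emph{Step 4: the gain from the background.}
By \eqref{eq:hat-g}, on $\Omega$ we have
\[
 e^{au_T^p}\ge(1+au_T^p)\one_{\Omega'}+f^a,\qquad
 e^{bu_T^p}\ge\one_{\Omega'}+f^b.
\]
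As the Riesz potential of $\one_\Omega$, the function $V$ is H\"older continuous and positive on $\overline\Omega$. Moreover $\I[\one_{\Omega_T}]\le Ce^{-cT}$. So $\I[\one_{\Omega'}]\ge c$ on $\Omega$, and $\I[\one_{\Omega'}]\ge V(0)-Ce^{-cT}$ on $\Omega_T$. The integrals of $f^a$ and $f^b$ are bounded by Lemma~\ref{lem:moser}. Expanding $\B$, we obtain
\begin{align*}
 \F(u_T)&\ge I_\alpha(\Omega)+c\int_{\Omega'}u_T^p\dd x
 +V(0)\int(f^a+f^b)\dd x+\B(f^a,f^b)-Ce^{-cT}\\
 &\ge I_\alpha(\Omega)+c\int_{\Omega'}u_T^p\dd x+\J(f)-Ce^{-cT}.
\end{align*}
By Lemma~\ref{lem:green}(ii), the set $\Omega'\cap\{G\ge1\}$ has measure at least $|B_{1/e}|-o(1)$. On this set $u_T^p\ge\psi(1)^pQ^{-1/(N-1)}\ge cT^{-1/(N-1)}$. Since $1/T\le T^{-1/(N-1)}$, \eqref{eq:core} now gives \eqref{eq:strict} for all large $T$ in the sequence.

\smallskip\noindent\emph{Step 5: concentration.}
Let $0<\rho<1$. Outside $B_\rho$ we have $G\le k:=C_0+\log(1/\rho)$. By Lemma~\ref{lem:green}(i), applied to $\psi(\min\{\cdot,k\})$, the energy of $u_T$ outside $B_\rho$ is at most $k/Q\to0$. In particular $u_T\rightharpoonup0$. By \eqref{eq:strict}, no subsequence of $\F(u_T)$ tends to $\F(0)$. By Lemma~\ref{lem:alternative}, every subsequence has a further subsequence that concentrates, necessarily at $0$. So the whole sequence concentrates at $0$.
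\end{proof}

\subsection{The concentration formula and its constants}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
The supremum in \eqref{eq:K} is attained by Lemma~\ref{lem:profile}. If $K(x_0)>0$, Propositions~\ref{prop:upper} and~\ref{prop:test} give the formula for $\mathcal C(x_0)$ and the required sequence. In particular $\Lambda>\mathcal C(x_0)$.

Suppose $K(x_0)=0$. Concentrating sequences exist, since we may take functions of unit energy supported in balls of $\Omega$ that shrink to $x_0$. As $\F\ge I_\alpha(\Omega)$, Proposition~\ref{prop:upper} gives $\mathcal C(x_0)=I_\alpha(\Omega)<\Lambda$.

Finally, $K(x_0)$ is a continuous nondecreasing function of the two numbers $V(x_0)$ and $r_\Omega(x_0)$. So $\mathcal C$ is upper semicontinuous and attains its maximum on $\overline\Omega$. This proves \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constants}]
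(i) Let $m$ be any maximizer of $\int g_m^N\dd x=\omega\int e^{-NH_m}\dd t$ on $\mathcal P$, and put
\[
 y(s):=\int_s^\infty e^{-NH_m}\dd t\Big/\int_\R e^{-NH_m}\dd t\in(0,1).
\]
If $\tilde m\in\mathcal P$ differs from $m$ only on a bounded set, maximality and the convexity of the exponential give $\int(H_{\tilde m}-H_m)e^{-NH_m}\dd t\ge0$. By Fubini's theorem, $m(s)$ therefore minimizes
\[
 z\mapsto y(s)W(z)+(1-y(s))Z(z)=(p-1)z^N-py(s)z+y(s)
\]
on $[0,1]$ for a.e.\ $s$. Thus $m^{N-1}=y$. It follows that $y''=-N(1-pm)y'=-N(y-y^p)'$. Integrating from $+\infty$ gives $y'=-N(y-y^p)$, that is, $m'=-pm(1-m)$. Up to a translation, $m(t)=(1+e^{pt})^{-1}$, and by \eqref{eq:Psi},
\begin{equation}\label{eq:bubble}
 g_m(x)=\frac{c_N}{1+|x|^p},\qquad\log c_N=\lim_{t\to\infty}(t-H_m(t)).
\end{equation}
Now $W(m)=(1-m)-(p-1)(m-m^N)$ and $\int_{-\infty}^t(1-m)=t+o(1)$. Hence
\[
 \log c_N=(p-1)\int_\R(m-m^N)\dd t=\frac1N\int_0^1\frac{1-z^{N-1}}{1-z}\dd z
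 =\frac1N\sum_{j=1}^{N-1}\frac1j.
\]
Since $\int(1+|x|^p)^{-N}\dd x=|B_1|$, the maximum of $\int g_m^N$ is $A_N$. This proves (i).

(ii) The formula for $K$ follows by homogeneity, and \eqref{eq:kappa} follows from the HLS inequality and (i). If $N=2$ and $a=b$, the $a$th power of \eqref{eq:bubble} is a multiple of $(1+|x|^2)^{-(4-\alpha)/2}$. This is an HLS optimizer by Lieb's theorem \cite{Lieb}, so equality holds.

Conversely, suppose equality holds, and let $g=g_m$ attain $\kappa$. Then $\int g^N=A_N$, so after a dilation $g$ is given by \eqref{eq:bubble}. Also $(g^a,g^b)$ is an optimal pair for the HLS inequality. The equality case of H\"older's inequality gives
\begin{equation}\label{eq:HLS-EL}
 \I[g^b]=c_1g^{N-a},\qquad\I[g^a]=c_2g^{N-b},\qquad c_1,c_2>0.
\end{equation}
Let $N=2$. Both potentials are at least $c|x|^{-\alpha}$ for large $|x|$, so $2(2-a)\le\alpha$ and $2(2-b)\le\alpha$. Since $(2-a)+(2-b)=\alpha$, we get $a=b$.

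Let $N\ge3$, so that $1<p<2$, and put $f:=g^b$. This function is locally $C^{1,p-1}$ and smooth away from $0$. For $|x|\le1$,
\[
 |f(y+x)+f(y-x)-2f(y)|\le C|x|^p(1+|y|)^{-pb},
\]
and for fixed $y\ne0$ the left side is $o(|x|^p)$ as $x\to0$. Since $pb+\alpha>N$ and $\I[f]$ is even, dominated convergence gives $\I[f](x)-\I[f](0)=o(|x|^p)$. On the other hand, $g^{N-a}(x)-g^{N-a}(0)\sim-c|x|^p$. This contradicts \eqref{eq:HLS-EL}.
\end{proof}

\section{Attainment and the equation of the extremals}\label{sec:attain}

\begin{Prop}[Compactness of maximizing sequences]\label{prop:attain}
Every maximizing sequence for $\Lambda$ has a subsequence converging strongly in $W_0^{1,N}(\Omega)$ to a maximizer. Every maximizer $u$ has $D(u)=1$, and $|u|$ is also a maximizer.
\end{Prop}
\begin{proof}
Let $(u_n)$ be maximizing, and pass to a subsequence with $u_n\rightharpoonup u\in\mathcal S(\Omega)$. By \eqref{eq:gap} no subsequence concentrates, so Lemma~\ref{lem:alternative} gives $\F(u)=\Lambda$. A maximizer is nonzero because $\Lambda>\F(0)$. The function $s\mapsto\F(su)$ is then strictly increasing on $(0,\infty)$, so $D(u)=1$. Thus $D(u_n)\to D(u)$, and the uniform convexity of $L^N$ gives strong convergence. Neither $D$ nor $\F$ changes when $u$ is replaced by $|u|$.
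\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:bounded} and~\ref{prop:attain}, only the equation, regularity and positivity of a maximizer $u\ge0$ remain. We saw in Section~\ref{sec:prelim} that $\F$ is $C^1$. Its derivative at $u$ is $v\mapsto p\int_\Omega\Theta u^{p-1}v\dd x$. The Lagrange multiplier rule on $\{D=1\}$ gives \eqref{eq:EL}, and testing with $u$ identifies $\lambda$.

The densities $e^{au^p}$ and $e^{bu^p}$ lie in every $L^q(\Omega)$ with $q<\infty$. So their potentials are bounded, and the right side of \eqref{eq:EL} lies in every such $L^q(\Omega)$. Stampacchia's truncation argument uses only the Sobolev inequality in $W_0^{1,N}(\Omega)$, and it gives $u\in L^\infty(\Omega)$. The right side is then bounded. Hence $u\in C^1(\Omega)$ by \cite{Tolksdorf}, and $u\in C^{1,\mu}(\overline\Omega)$ for smooth $\partial\Omega$ by \cite{Lieberman}. For $N=2$ and smooth $\partial\Omega$, the Calder\'on--Zygmund estimates give $u\in W^{2,q}(\Omega)$. Finally, $u$ is nonnegative, nonzero and $N$-superharmonic. If $\Omega$ is connected, the strong minimum principle shows that $u>0$.
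\end{proof}

\end{document}
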